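\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\dH}{\dim_{\mathrm H}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Multifractal analysis of critical orbits]{Multifractal analysis of critical orbits in the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry out the multifractal analysis of the critical orbit of $z^2+c$ as a function of the parameter, for the Mandelbrot set and for the real quadratic family. We prove a conditional variational principle for the local Hausdorff dimension of the set of parameters with prescribed Birkhoff averages and a prescribed positive Lyapunov exponent. It involves two invariant measures, one of which contributes to the averages but not to the entropy or the exponent. We obtain the Lyapunov spectrum at every boundary point of the Mandelbrot set, and we show that prescribing Birkhoff averages alone costs no dimension. The tip of the Mandelbrot set is worked out as an example.
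\end{abstract}

\maketitle

\section{Introduction}
The aim of multifractal analysis is to measure how many orbits have a given statistical behaviour. For a conformal expanding map the answer is a conditional variational principle: the points with a given Birkhoff average form a set whose Hausdorff dimension is the largest ratio of entropy to Lyapunov exponent among the invariant measures with that average \cite{BS}. Much later work asks what remains of this without uniform hyperbolicity. Iommi and Jordan \cite{IJ} proved such a principle for quotients of Birkhoff sums over countable Markov maps, and used it to show that a neutral fixed point can produce flat parts and discontinuities in the spectrum. Maps with critical points are treated in \cite{GPR,IT,Ar}.

In all these works the map is fixed and the initial point varies. For a family such as $f_c(z)=z^2+c$ there is a second problem. One orbit, that of the critical point, decides whether $f_c$ is non-uniformly hyperbolic, and one would like to know for how many \emph{parameters} it has a given behaviour. The typical behaviour is understood. For Lebesgue almost every non-hyperbolic $c\in[-2,1/4]$ the critical value has positive exponent and is typical for an absolutely continuous invariant measure \cite{Ly2,AM1,AM2}, and these parameters have positive measure \cite{Ja}. For almost every $c$ with respect to harmonic measure on the Mandelbrot set $M$ the exponent is positive \cite{GS2,Sm}, and equals $\log 2$ \cite{GS3}. Hofbauer and Keller \cite{HK} constructed real parameters with very different statistics. Shishikura \cite{Sh} transferred hyperbolic sets to the parameter plane to bound the dimension of $\partial M$ from below.

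We compute the dimension of the level sets in parameter space. We know of no earlier formula for it. The answer is not the spectrum of the corresponding Julia set. Parameter space behaves as if every invariant measure had a neutral copy, even near a postcritically finite map.

We treat real and complex parameters together, writing $\K$ for $\R$ or $\C$.

\begin{defi}\label{class}
If $\K=\C$, let $\B=\partial M$, and let $\Lambda_c$ be the filled Julia set of $f_c$. If $\K=\R$, let $\B$ be the set of $c\in[-2,1/4]$ for which there is $q\ge1$ such that the closed interval $I$ with endpoints $f_c^q(0)$ and $f_c^{2q}(0)$ has the following properties:
\begin{enumerate}
\item the points $0$ and $f_c^{3q}(0)$ lie in the interior of $I$;
\item the intervals $I,f_c(I),\dots,f_c^{q-1}(I)$ are pairwise disjoint;
\item the map $f_c^q:I\to I$ is topologically exact.
\end{enumerate}
In this case let $\Lambda_c=\bigcup_{j<q}f_c^j(I)$.
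\end{defi}

With countably many exceptions, every $c\in[-2,1/4]$ that is neither hyperbolic nor infinitely renormalisable satisfies (1)--(3), see \cite{MS}. By \cite{Ly2} this covers almost every non-hyperbolic parameter.

For $c\in\B$ let $\M(c)$ be the cone of finite $f_c$-invariant measures on $\Lambda_c$, and $\M_1(c)$ the set of probability measures in it. The entropy $h(\mu)$ is extended to $\M(c)$ by homogeneity, and $\lambda(\mu)=\int\log|2z|\,d\mu$ is the Lyapunov exponent. We call $c$ \emph{tame} if convex combinations of ergodic measures with positive exponent are weak$^*$ dense in $\M_1(c)$. If $\K=\R$, every $c\in\B$ is tame. If $\K=\C$, every $c\in\partial M$ with a locally connected Julia set and no Siegel disc is tame (Lemma \ref{tame}).

Fix a continuous function $\phi:\C\to\R^d$, where $d=0$ is allowed. Put
\[
z_n(c)=f_c^n(c),\qquad D_n(c)=(f_c^n)'(c)=\prod_{k=0}^{n-1}2z_k(c),
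\]
\[
A_n(c)=\Big(\frac1n\sum_{k=0}^{n-1}\phi(z_k(c)),\ \frac1n\log|D_n(c)|\Big).
\]
For $\alpha\in\R^d$ and $\chi>0$ the level set is
\[
E(\alpha,\chi)=\Big\{c\in M\cap\K:\ \lim_{n\to\infty}A_n(c)=(\alpha,\chi)\Big\}.
\]
As the dynamics changes with $c$, we measure sets by their local dimension
\[
\dim_{c_0}E=\lim_{r\to0}\dH\big(E\cap B(c_0,r)\big).
\]
The domain of the spectrum at $c_0\in\B$ will be the convex set
\[
\RR=\Big\{\Big(\int\phi\,dm,\ \chi\Big):\ m\in\M_1(c_0),\ 0<\chi\le\lambda(m)\Big\}.
\]
For $(\alpha,\chi)\in\RR$ define
\[
\delta(\alpha,\chi)=\sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\ \mu+\nu\in\M_1(c_0),\ \int\phi\,d(\mu+\nu)=\alpha,\ \lambda(\mu)=\chi\Big\},
\]
where $\mu$ and $\nu$ range over $\M(c_0)$. Our first theorem is the variational principle.

\begin{teo}\label{main}
Let $c_0\in\B$ and $\chi>0$.
\begin{enumerate}
\item If $(\alpha,\chi)\notin\RR$, then $E(\alpha,\chi)$ misses a neighbourhood of $c_0$.
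\item If $(\alpha,\chi)\in\RR$, then $\dim_{c_0}E(\alpha,\chi)\le\delta(\alpha,\chi)$.
\item If $(\alpha,\chi)$ is in the interior of $\RR$, and $c_0$ is tame or $d=0$, then
\[
\dim_{c_0}E(\alpha,\chi)=\delta(\alpha,\chi).
\]
\end{enumerate}
\end{teo}

Imposing $\nu=0$ would give the classical expression. The measure $\nu$ may have positive entropy and exponent, but neither is counted. Quotients of Birkhoff sums are included: if $\psi>0$ is continuous, the quotient of the sums of $\phi$ and $\psi$ tends to $\alpha$ exactly when the averages of $\phi-\alpha\psi$ tend to $0$.

When only the exponent is prescribed there is no condition on $c_0\in\B$. Write $E(\chi)$ for the level set when $d=0$, and
\[
\underline\chi(c)=\liminf_{n\to\infty}\frac1n\log|D_n(c)|,\qquad \lambda_{\max}(c_0)=\max_{m\in\M_1(c_0)}\lambda(m).
\]
The Collet--Eckmann parameters are the $c\in M$ with $\underline\chi(c)>0$.

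\begin{teo}\label{lyap}
For every $c_0\in\B$ and $0<\chi<\lambda_{\max}(c_0)$,
\begin{align*}
\dim_{c_0}E(\chi)&=\dim_{c_0}\{c\in M\cap\K:\underline\chi(c)\ge\chi\}\\
&=\sup\Big\{\frac{h(m)}{\lambda(m)}:\ m\in\M_1(c_0),\ \lambda(m)\ge\chi\Big\}.
\end{align*}
Moreover, for $\K=\C$ and every $\chi\ge0$,
\[
\dH\{c\in M:\underline\chi(c)>\chi\}=\sup\Big\{\frac{h(m)}{\lambda(m)}:\ c\in\partial M,\ m\in\M_1(c),\ \lambda(m)>\chi\Big\}.
\]
\end{teo}

So the Lyapunov spectrum of parameter space is non-increasing and always extends down to $0$. If instead only the averages are prescribed, the spectrum is constant.

\begin{teo}\label{full}
Let $c_0\in\B$ be tame, and let $\alpha$ be an interior point of $\{\int\phi\,dm:m\in\M_1(c_0)\}$. Then
\[
\dim_{c_0}\bigcup_{\chi>0}E(\alpha,\chi)=\begin{cases}2&\text{if }\K=\C,\\ 1&\text{if }\K=\R.\end{cases}
\]
\end{teo}

We do not treat the exponent $\chi=0$. On the boundary of $\RR$, and at parameters that are not tame when $d\ge1$, we do not claim that the upper bound in Theorem \ref{main} is attained.

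The upper bound uses Levin's transversality theorem \cite{Le} to reduce the problem to counting critical orbits, as in the parametric entropy of De Th\'elin, Gauthier and Vigny \cite{DGV}. That stretches of orbit without expansion carry no entropy, so that only part of a limit measure counts, is an idea of Dobbs and Todd \cite{DT} and of Buzzi, Crovisier and Sarig \cite{BCS}; see also \cite{DL}. Those papers concern sequences of invariant measures. Here each orbit belongs to a different map, and we give a direct argument. The lower bound combines Katok's horseshoes, bridges between them as in \cite{GPR}, and a transfer to parameter space as in \cite{Sh}. The measure $\nu$ is produced by repeated close returns to the critical point. This mechanism goes back to \cite{HK}, and it also underlies the small copies of $M$ in \cite{Mc}.

Section 2 collects preliminary facts. The upper and lower bounds of Theorem \ref{main} are proved in Sections 3 and 4, and Theorem \ref{lyap} in Section 5. Section 6 contains the proof of Theorem \ref{full} and exhibits a discontinuity. Section 7 is devoted to the parameter $c_0=-2$.

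\section{Preliminaries}
Throughout we use that the filled Julia set of $f_c$, $c\in M$, lies in $\{|z|\le2\}$. In particular $|D_{n+1}(c)|\le4|D_n(c)|$.

\subsection{Invariant measures}\label{measures}
Let $c\in\B$. Then $f_c$ has no attracting cycle, so $0$ is not periodic. If $\K=\R$ all cycles are repelling, since a non-repelling cycle of a real quadratic map attracts a neighbourhood of $0$, and this is incompatible with exactness. Conditions (1) and (2) of Definition \ref{class} are open in $c$ and imply $f_c^q(I)=I$. Hence the critical orbits of real parameters close to $c$ stay close to $\Lambda_c$.

An ergodic $\mu\in\M_1(c)$ has $\lambda(\mu)\ge0$. This is Przytycki's theorem \cite{Pr} if $\mu$ lives on the Julia set; otherwise $\mu$ lives on a cycle of Siegel discs and $\lambda(\mu)=0$. By Ruelle's inequality $h(\mu)\le2\lambda(\mu)$. Both $h$ and $\lambda$ integrate over the ergodic decomposition, and $\lambda$ is upper semicontinuous.

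\begin{lema}\label{tame}
If $\K=\R$, every $c\in\B$ is tame. If $\K=\C$, every $c\in\partial M$ with a locally connected Julia set and no Siegel disc is tame.
\end{lema}

\begin{proof}
An exact interval map has the specification property \cite{Bl}, so its periodic measures are dense \cite{Si}. This settles the real case. In the complex case all invariant measures live on the Julia set, which is a factor of angle doubling through the landing of external rays. Each invariant measure lifts to the circle, where it is a limit of periodic measures of periods tending to infinity. There is at most one non-repelling cycle. It is parabolic, and only finitely many rays land on it. So all but finitely many of these periodic measures project to repelling cycles.
\end{proof}

\subsection{Transversality}
From $z_{n+1}'=2z_nz_n'+1$ we get, whenever $D_n(c)\ne0$,
\begin{equation}\label{deriv}
z_n'(c)=D_n(c)\sum_{j=0}^n\frac1{D_j(c)}.
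\end{equation}

\begin{teo}[Levin \cite{Le}]\label{levin}
If $c\in M$ and the series $\sum_{j\ge0}1/D_j(c)$ converges absolutely, then its sum is not zero.
\end{teo}

\subsection{Preimages of periodic points}
Let $J_c$ be the Julia set if $\K=\C$, and $J_c=\Lambda_c$ if $\K=\R$. In both cases the preimages in $J_c$ of any point of $J_c$ are dense in $J_c$. Call $c\in\B$ \emph{good} if $c\ne-2$ and $0\in J_c$. If $\K=\R$ every $c\in\B$ is good. If $\K=\C$ the good parameters are dense in $\partial M$, because the Misiurewicz parameters are. We call $y$ a \emph{regular preimage} of $p$ if $f_c^n(y)=p$ and $(f_c^n)'(y)\ne0$ for some $n\ge1$.

\begin{lema}\label{regular}
Let $c$ be good, and let $p\in J_c$ be periodic or equal to $0$. Then the regular preimages of $p$ in $J_c$ are dense in $J_c$.
\end{lema}

\begin{proof}
Let $\Sigma=\{z_n(c):n\ge0\}$. All preimages of a point outside $\Sigma$ are regular. This settles the case $p=0$. For periodic $p$ it shows that one regular preimage in $J_c\setminus\Sigma$ is enough.

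Suppose there is none. Then $p\in\Sigma$, so $\Sigma$ is finite and consists of regular preimages of $p$. Hence $x\in\Sigma$ and $-x\in J_c$ imply $-x\in\Sigma$. Since $c$ is preperiodic but not periodic, $\Sigma$ contains exactly one pair $\pm x$, and exactly one point of this pair is periodic. If $\K=\C$ it follows that $\Sigma=\{c,-c\}$, so $c=-2$, which is excluded.

If $\K=\R$, consider the even unimodal map $F=f_c^q$ on $I$. Conjugating by $x\mapsto-x$ if necessary, we have $I=[v,w]$ with $v=F(0)<0<w=F(v)<-v$. As $-w\in I$, the pair is $\pm w$, and all other points of $\Sigma\cap I$ lie in $[v,-w)$. The only preimage of $w$ in $I$ is $v$, so $w$ is not periodic. Thus $-w$ is periodic and its $F$-orbit lies in $[v,-w]$. There $F$ is decreasing, so $F^2(-w)=-w$. Then $F^2([-w,w])=[-w,w]\neq I$, contradicting exactness.
\end{proof}

\begin{lema}\label{landing}
Let $c_0$ be good, and let $p(c)$ be the continuation of a repelling periodic point $p(c_0)\in J_{c_0}$. There are $c\in\K$ arbitrarily close to $c_0$ such that $z_N(c)=p(c)$ for some $N$.
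\end{lema}

\begin{proof}
Suppose that there is no such $c$ in a small disc or interval $U\subset\K$ about $c_0$. If $\K=\C$, the functions $z_n$ omit the holomorphic continuations of three regular preimages of $p(c_0)$. By Montel's theorem they are normal near $c_0$, contradicting $c_0\in\partial M$.

If $\K=\R$, every real preimage of $p(c_0)$ continues to a real preimage $y(c)$ of $p(c)$ on all of $U$. This follows by induction, because $y(c)-c$ never vanishes and the next preimages are $\pm\sqrt{y(c)-c}$. Also $y(c)$ never equals $0$ or any $z_n(c)$. At $c_0$ there is a preimage strictly between $0$ and $z_n(c_0)$. Hence no $z_n$ vanishes on $U$. On the other hand, hyperbolic parameters are dense \cite{GS1,Ly1}, and $c_0$ is not in the closure of any one hyperbolic interval. So $U$ contains a whole hyperbolic interval, and with it a parameter where $0$ is periodic. This is a contradiction.
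\end{proof}

\section{Proof of the upper bound of Theorem \ref{main}}
Fix $c_0\in\B$. Suppose $c_i\in E(\alpha,\chi)$ and $c_i\to c_0$. Choose $n_i\to\infty$ with $A_{n_i}(c_i)\to(\alpha,\chi)$. Any limit $m$ of the measures $\frac1{n_i}\sum_{k<n_i}\delta_{z_k(c_i)}$ lies in $\M_1(c_0)$ and has $\int\phi\,dm=\alpha$. By upper semicontinuity $\lambda(m)\ge\chi$. This proves part (1). Part (2) is the case $Z=\{(\alpha,\chi)\}$ of the next statement.

\begin{prop}\label{upper}
Let $\kappa>0$, let $Z\subset\R^d\times[2\kappa,\infty)$ be closed and convex, and let
\[
E_Z=\{c\in M\cap\K:\dist(A_n(c),Z)\to0\}.
\]
Then $\dim_{c_0}E_Z\le\sup\{\delta(\alpha,\chi):(\alpha,\chi)\in Z\cap\RR\}$, where $\sup\emptyset=0$.
\end{prop}

Fix $0<\eta\le\min(1,\kappa/2)$. Given two parameters $c,\tilde c$, we write $z_k,\tilde z_k$ and so on for the corresponding quantities. Put
\[
u_k=\frac{z_k}{|z_k|},\qquad \Gamma_n=|D_n\tilde D_n|^{1/2},\qquad \Delta_{j,k}=\prod_{j\le i<k}(z_i+\tilde z_i).
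\]
We say that $c$ and $\tilde c$ are \emph{$n$-close} if $|u_k-\tilde u_k|\le\eta$ for $0\le k<n$. Iterating the identity $\tilde z_{k+1}-z_{k+1}=(z_k+\tilde z_k)(\tilde z_k-z_k)+\tilde c-c$ gives
\begin{equation}\label{diff}
\tilde z_k-z_k=(\tilde z_t-z_t)\Delta_{t,k}+(\tilde c-c)\sum_{j=t+1}^k\Delta_{j,k}\qquad(0\le t\le k).
\end{equation}

A subset of $M$ is called a \emph{piece} if there is $A\ge1$ such that, for all its elements $c,\tilde c$ and all $n\ge0$,
\begin{equation}\label{piece}
|D_n|\ge A^{-1}e^{\kappa n},\qquad\text{and}\qquad |c-\tilde c|\le Ae^{\eta n}\Gamma_n^{-1}\ \text{ if $c,\tilde c$ are $n$-close}.
\end{equation}

\begin{lema}\label{pieces}
The set $E_Z$ is a countable union of pieces.
\end{lema}

\begin{proof}
It is enough to divide each compact set
\[
\{c\in M:|D_j|\ge A^{-1}e^{\kappa j}\text{ for all }j\},\qquad A\in\N,
\]
into finitely many pieces. On this set $\sum_j1/D_j$ is continuous, so by Theorem \ref{levin} its modulus is at least some $4\beta>0$. Choose $n_0$ with $\sum_{j>n_0}Ae^{-\kappa j/2}<\beta$. Divide the set into parts so small that
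\[
\Big|\sum_{j\le n_0}\Big(\frac1{\Delta_{0,j}}-\frac1{D_j}\Big)\Big|<\beta
\]
for $c,\tilde c$ in the same part. If $|u_k-\tilde u_k|\le\eta$, projection onto the bisector of $u_k$ and $\tilde u_k$ gives
\[
|z_k+\tilde z_k|\ge(|z_k|+|\tilde z_k|)\sqrt{1-\eta^2/4}\ge2e^{-\eta}|z_k\tilde z_k|^{1/2}.
\]
So if $c,\tilde c$ are $n$-close, then $|\Delta_{0,j}|\ge e^{-\eta j}\Gamma_j\ge A^{-1}e^{\kappa j/2}$ for $j\le n$. For $n\ge n_0$ it follows that $|\sum_{j\le n}1/\Delta_{0,j}|\ge\beta$, and \eqref{diff} with $t=0$ yields
\[
4\ge|\tilde z_n-z_n|=|\tilde c-c|\,|\Delta_{0,n}|\,\Big|\sum_{j\le n}\frac1{\Delta_{0,j}}\Big|\ge\beta e^{-\eta n}\Gamma_n|\tilde c-c|.
\]
The finitely many $n<n_0$ are covered by enlarging the constant.
\end{proof}

A time $t\ge0$ is a \emph{record} of $c$ if $|D_t|\ge|D_j|$ for all $j\le t$. If $t$ and $t+L$ are consecutive records, we call $[t,t+L)$ a \emph{gap} of length $L$. Then
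\begin{equation}\label{gap}
|D_k|\le|D_t|\quad(t\le k<t+L),\qquad |D_t|\le|D_{t+L}|\le4|D_t|.
\end{equation}
A parameter in a piece has infinitely many records, and its gaps satisfy
\begin{equation}\label{gaplength}
A^{-1}e^{\kappa(t+L)}\le4^{t+1}.
\end{equation}
The next lemma says that, given the past, a long gap carries little information.

\begin{lema}\label{code}
There are $r>0$ and $L_0$ with the following property. To each gap of length $L\ge L_0$ of a parameter in $M\cap B(c_0,r)$ one can assign a code, from a set that depends only on $L$ and has at most $e^{\eta L}$ elements. For every piece in $B(c_0,r)$ there is $t_0$ such that, if $t\ge t_0$, any two $t$-close elements of the piece that have the gap $[t,t+L)$ with the same code are $(t+L)$-close.
\end{lema}

\begin{proof}
Put $\zeta=\min(\eta/4,\kappa^2/8)$. Choose $N$ so large that, for all large $L$,
\begin{equation}\label{Nchoice}
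2^{L/N+1}\le e^{\zeta L/2},\qquad\Big(\sum_{j\le L/N+1}\binom{2L}{j}\Big)^2\Big(\frac8\eta\Big)^{L/N+1}\le e^{\eta L/4}.
\end{equation}
Since $0$ is not periodic for $f_{c_0}$, there are $\gamma\in(0,1/e)$ and $r>0$ such that, for $|c-c_0|<r$, the visits of any $f_c$-orbit to $B(0,\gamma)$ are at least $N$ steps apart. Choose $\theta>0$ with $1+\theta/\gamma\le e^{\zeta/2}$ and $4\theta/\gamma\le\eta$. Partition $\{|z|\le2\}$ into $O(\theta^{-2}e^{2\zeta L})$ cells of diameter at most $\theta e^{-\zeta L}$, and the unit circle into at most $8/\eta$ arcs of length at most $\eta$.

Let $V=\{k\in[t,t+L):|z_k|<\gamma\}$. The code consists of the cell containing $z_t$, the set $V-t$, and, for each $k\in V$, the integer $\lfloor-\log|z_k|\rfloor$ and the arc containing $u_k$.

We have $\#V\le L/N+1$. By \eqref{gap}, $1\le4^L\prod_{k\in V}|z_k|$. So the integers $\lfloor-\log|z_k|\rfloor$ are positive with sum at most $2L$, and they are determined by the set of their partial sums. By \eqref{Nchoice} the number of codes is $O(\theta^{-2}e^{3\eta L/4})$. This is at most $e^{\eta L}$ for $L\ge L_0$, if $L_0$ is large.

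Now let $c,\tilde c$ be as in the statement. We show by induction that $|\tilde z_k-z_k|\le2\theta$ for $t\le k<t+L$. This holds for $k=t$. Assume it for $t\le i<k$. For such $i$,
\[
\frac{|z_i+\tilde z_i|}{2|z_i\tilde z_i|^{1/2}}\le\begin{cases}1+\theta/\gamma&\text{if }i\notin V,\\ 2&\text{if }i\in V.\end{cases}
\]
In the second case we used that $|z_i|$ and $|\tilde z_i|$ differ by a factor of at most $e$. Hence $|\Delta_{j,k}|\le e^{\zeta L}\Gamma_k/\Gamma_j$ for $t\le j\le k$. By \eqref{gap}, $\Gamma_k\le\Gamma_t$. So the first term in \eqref{diff} has modulus at most $\theta$. By \eqref{piece}, the second has modulus at most
\[
Ae^{\eta t}\,\Gamma_t^{-1}\,e^{\zeta L}\,\Gamma_k\sum_{j>t}Ae^{-\kappa j}\le\frac{A^2}{\kappa}\,e^{\zeta L-\kappa t/2}.
\]
By \eqref{gaplength}, $L\le2t/\kappa$ for large $t$, and then $\zeta L\le\kappa t/4$. So this bound is at most $\theta$ for $t\ge t_0$, where $t_0$ depends on the piece only through $A$. This completes the induction.

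Finally, $|u_k-\tilde u_k|\le4\theta/\gamma\le\eta$ for $k\notin V$, and $u_k,\tilde u_k$ lie in the same arc for $k\in V$.
\end{proof}

\subsection*{Proof of Proposition \ref{upper}}
We may assume that $\dim_{c_0}E_Z>0$. Let $0<s<\dim_{c_0}E_Z$.

\emph{Step 1: many separated critical orbits.} By Lemma \ref{pieces}, for each integer $i>1/r$ there is a piece $E_i\subset E_Z\cap B(c_0,1/i)$ with $\dH E_i>s$ on which $\dist(A_n(c),Z)\le1/i$ for all $n$ beyond a fixed time $N_i$. For integers $n\ge1$ and $0\le a\le2n$ let
\[
E_{n,a}=\{c\in E_i:\ n\text{ is a record of }c,\ a\le\log|D_n|<a+1\}.
\]
Let $F_{n,a}\subset E_{n,a}$ be a maximal subset containing no two distinct $n$-close parameters. It is finite. By \eqref{piece}, the closed discs of radius $Ae^{\eta n-a}$ about its points cover $E_{n,a}$. Every point of $E_i$ lies in infinitely many $E_{n,a}$. Since $\dH E_i>s$, we must have
\[
\sum_{n,a}\#F_{n,a}\,e^{s(\eta n-a)}=\infty.
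\]
Therefore there are pairs $(n,a)$ with $n$ arbitrarily large such that
\begin{equation}\label{many}
\#F_{n,a}\ge n^{-3}e^{s(a-\eta n)}.
\end{equation}

Let $t_0$ be given by Lemma \ref{code} for $E_i$. By \eqref{gaplength} there is $t_i\ge1$ such that, for $c\in E_i$, every gap that starts before $t_0$ ends before $t_i$. Choose $(n_i,a_i)$ satisfying \eqref{many} with $n_i\ge\max(N_i,it_i)$, and put $F_i=F_{n_i,a_i}$.

\emph{Step 2: the measures.} Let $\sigma$ be the shift on the compact space
\[
\Omega=\big(\{|z|\le2\}\times S^1\times\{0,1\}\big)^{\mathbb Z}.
\]
To $c\in F_i$ associate the word $(z_k,u_k,\rho_k)_{0\le k<n_i}$, where $\rho_k=1$ exactly when $k$ is a record, and extend it periodically. Let $\PP_i$ be the law of this sequence when $c$ is uniform in $F_i$ and the sequence is shifted by a uniform amount modulo $n_i$. Passing to a subsequence, $\PP_i$ converges to a shift-invariant probability $\PP$, and the mean of $A_{n_i}$ over $F_i$ converges to some $(\alpha,\chi)$. Then $a_i/n_i\to\chi$. Since $Z$ is closed and convex, $(\alpha,\chi)\in Z$.

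Almost surely for $\PP$ we have $z_{k+1}=f_{c_0}(z_k)$ and $z_k=|z_k|u_k$. So the law $m$ of $z_0$ belongs to $\M_1(c_0)$, and $\int\phi\,dm=\alpha$. As $0$ is not periodic, $m(\{0\})=0$. Thus $u_k=z_k/|z_k|$ almost surely.

Call a gap \emph{long} if its length is at least $L$. Let $W_L\subset\Omega$ be the clopen set on which there are $t\le0<t'$ with $\rho_t=\rho_{t'}=1$ and $t'-t<L$. The sets $W_L$ increase to a set $W$, which is invariant modulo $\PP$ by Poincar\'e recurrence. Let $\mu$ and $\nu$ be the images under $z_0$ of the restrictions of $\PP$ to $W$ and to its complement. They are invariant and $\mu+\nu=m$.

By \eqref{gap}, $|2z_0|\ge4^{-L}$ on $W_L$, almost surely for each $\PP_i$ and hence for $\PP$. So $\int_{W_L}\log|2z_0|\,d\PP_i$ converges to the same integral for $\PP$. There are at most $n_i/L$ long gaps in $[0,n_i)$, and each contributes between $0$ and $\log4$ to $\log|D_{n_i}|$. Therefore
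\[
\chi-\frac{\log4}{L}\le\int_{W_L}\log|2z_0|\,d\PP\le\chi.
\]
The integrand is bounded above, so letting $L\to\infty$ gives $\lambda(\mu)=\chi$. As $\lambda(\nu)\ge0$, we have $(\alpha,\chi)\in\RR$.

\emph{Step 3: the entropy.} Partition $S^1$ into $p$ arcs of length at most $\eta$ whose endpoints are not atoms of the law of $u_0$ under $\PP$. Let $X_k$ be the arc containing $u_k$. Put $X_k^L=X_k$ on $\sigma^{-k}W_L$, and $X_k^L=*$ elsewhere. For $L\ge L_0$, a parameter in $F_i$ is determined by the following data:
\begin{itemize}
\item the words $(X_k)_{0\le k<t_i}$ and $(X^L_k)_{0\le k<n_i}$;
\item the set of starting times of its long gaps in $[0,n_i)$;
\item the codes of these gaps.
\end{itemize}
Indeed, two parameters with the same data have the same long gaps. By Lemma \ref{code} and induction on time they are $n_i$-close, and hence equal.

The set of starting times has at most $n_i/L$ elements. So it can be chosen in at most $e^{\epsilon_Ln_i}$ ways, where $\epsilon_L\to0$ as $L\to\infty$. Given the long gaps, the codes can be chosen in at most $e^{\eta n_i}$ ways. Writing $\Ent$ for Shannon entropy and taking $c$ uniform in $F_i$, we obtain
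\[
\log\#F_i\le t_i\log p+\Ent\big(X^L_0,\dots,X^L_{n_i-1}\big)+(\epsilon_L+\eta)n_i.
\]
Fix $l\ge1$. Apply Shearer's inequality to the $n_i$ cyclic windows of length $l$, and then use concavity of entropy. This bounds the middle term by $\frac{n_i}l\Ent_{\PP_i}(X_0^L,\dots,X_{l-1}^L)$. Divide by $n_i$ and let $i\to\infty$. By \eqref{many},
\[
s(\chi-\eta)\le\frac1l\Ent_\PP(X_0^L,\dots,X^L_{l-1})+\epsilon_L+\eta.
\]
As $L\to\infty$, $X^L_k$ converges almost surely to $X_k$ on $W$ and to $*$ off $W$. Hence
\[
s(\chi-\eta)\le\frac{\log2}l+\frac{\PP(W)}l\Ent_{\PP(\cdot|W)}(X_0,\dots,X_{l-1})+\eta.
\]
Here $(X_k)_{k\ge0}$ is the itinerary of $z_0$ under $f_{c_0}$ for a finite partition into sectors. Letting $l\to\infty$ therefore gives $s(\chi-\eta)\le h(\mu)+\eta$. Since $s\le2$ and $\chi\ge2\kappa$,
\[
\delta(\alpha,\chi)\ge\frac{h(\mu)}{\chi}\ge s-\frac{3\eta}{2\kappa}.
\]
As $\eta$ can be taken arbitrarily small and $s$ arbitrarily close to $\dim_{c_0}E_Z$, the proposition follows. \qed

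\section{Proof of the lower bound of Theorem \ref{main}}
We first approximate invariant measures by families of inverse branches. We then make small changes of the parameter to create branches with the same averages and almost no expansion. Finally we steer the critical orbit through these branches.

\subsection{Loops and blocks}
In this section discs are open, round and centred in $\K$. Let $c\in\K$. A \emph{branch} of length $n\ge1$ from a disc $B$ to a disc $B'$ is a holomorphic map $g$, defined near $\overline B$, such that
\[
f_c^n\circ g=\mathrm{id},\qquad g(\overline B)\subset B',\qquad g(B\cap\K)\subset\K.
\]
A branch is univalent and omits $0$. Distinct branches of equal length map $\overline B$ to disjoint sets. If $B'=B$ we call $g$ a \emph{loop}. A loop strictly contracts the hyperbolic metric of $B$. So it has a unique fixed point, which lies in $\K$ and is a repelling periodic point of $f_c$.

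Put $\Phi(z)=(\phi(z),\log|2z|)$ and $S_n\Phi=\sum_{k<n}\Phi\circ f_c^k$. A loop $g$ of length $n$ has \emph{$\epsilon$-mean} $v\in\R^{d+1}$ if
\[
\Big|\frac1nS_n\Phi(g(w))-v\Big|<\epsilon\qquad\text{for all }w\in\overline B.
\]
A \emph{$(v,h,\epsilon)$-block} on $B$ is a set of at least $e^{n(h-\epsilon)}$ loops on $B$, all of the same length $n$ and with $\epsilon$-mean $v$.

By the implicit function theorem a branch $g$ continues to nearby parameters as a holomorphic function $g_c(w)$ of $(c,w)$. \emph{Any finite collection of branches and blocks persists for all nearby $c\in\K$.} We use this without further mention.

\begin{lema}\label{katok}
Let $c\in\B$, let $\mu\in\M_1(c)$ be ergodic with $\lambda(\mu)>0$, and let $\epsilon>0$. On some disc there is a $(\int\Phi\,d\mu,h(\mu),\epsilon)$-block whose loops have their fixed points in $J_c$.
\end{lema}

\begin{proof}
This is Katok's construction; compare \cite[Section 11.6]{PU}. If $\mu$ is periodic, one loop suffices. Assume that $\mu$ has no atoms, and let $(\sigma,\hat\mu)$ be its natural extension. By Pesin theory \cite[Section 11.2]{PU}, for almost every backward orbit $(x_{-n})_{n\ge0}$ there are $r>0$ and $C\ge1$ with the following property. For every $n$, the inverse branch of $f_c^n$ taking $x_0$ to $x_{-n}$ is defined on $B(x_0,r)$, where it has distortion at most $C$ and derivative at most $Ce^{-n\lambda(\mu)/2}$.

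By the theorems of Birkhoff, Brin--Katok \cite{BK} and Egorov, there are $\gamma>0$ and a set $Y$ of positive measure on which $r$ and $C$ are uniform and, for all large $n$,
\[
\Big|\frac1nS_n\Phi(x_0)-\int\Phi\,d\mu\Big|<\frac\epsilon2,\qquad\mu(B_n(x_0,\gamma))\le e^{-n(h(\mu)-\epsilon/2)}.
\]
Here $B_n$ denotes a Bowen ball. Shrinking $Y$, we may assume that all its points $x_0$ lie in the concentric half of a disc $B$ of radius less than $\min(r/2,\gamma/(2C))$. If $\K=\R$ we may also assume that $B\cap\R\subset\Lambda_c$.

For infinitely many $n$ we have $\hat\mu(Y\cap\sigma^{-n}Y)\ge\hat\mu(Y)^2/2$. Take such an $n$ large. For each point of $Y\cap\sigma^{-n}Y$, the inverse branch taking $f_c^n(x_0)$ to $x_0$ is a loop on $B$. By the bounds on derivative and distortion it has $\epsilon$-mean $\int\Phi\,d\mu$, and it maps $B$ into $B_n(x_0,\gamma)$. These images cover a set of measure at least $\hat\mu(Y)^2/2$. So there are at least $e^{n(h(\mu)-\epsilon)}$ such loops.
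\end{proof}

\begin{lema}\label{bridge}
Let $c$ be good, and let $g$ be a loop on $B$ with fixed point in $J_c$. Then there is a branch from $B$ to any disc that meets $J_c$. Moreover, there are a disc $B_0$ centred at $0$, a branch $P$ from $B$ to $B_0$, and a branch $Q$ from $B_0$ to $B$.
\end{lema}

\begin{proof}
By Lemma \ref{regular}, the target disc contains a regular preimage in $J_c$ of the fixed point. Compose the corresponding local inverse with a high iterate of $g$. For $Q$, take the local inverse at a regular preimage of $0$ in $B\cap J_c$, and take $B_0$ small. The first assertion then gives $P$.
\end{proof}

\begin{lema}\label{concat}
\begin{enumerate}
\item If there are branches from $B$ to $B'$ and from $B'$ to $B$, a $(v,h,\epsilon)$-block on $B'$ gives a $(v,h,2\epsilon)$-block on $B$.
\item Given finitely many $(v_i,h_i,\epsilon)$-blocks on $B$ and a probability vector $(t_i)$, there is a $(\sum t_iv_i,\sum t_ih_i,2\epsilon)$-block on $B$.
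\end{enumerate}
\end{lema}

\begin{proof}
For (1), insert all compositions of $k$ loops of the block between the two branches, with $k$ large. For (2), let $n_i$ be the lengths, and choose $k_i$ with $k_in_i/\sum_jk_jn_j$ close to $t_i$. Take all compositions of $k_1$ loops of the first block, then $k_2$ of the second, and so on. In both cases different choices give different loops, since the factors are recovered by applying iterates of $f_c$.
\end{proof}

\subsection{Loops with almost no expansion}
We say that $c_*\in\K$ is \emph{linked} to a loop $g$ if $z_N(c_*)=p(c_*)$ for some $N$, where $p(c)$ is the fixed point of $g_c$. For a finite set $\G$ of loops on $B$ and $\omega=(g_1,g_2,\dots)\in\G^\N$, put
\[
\pi(c,\omega)=\lim_{j\to\infty}g_{1,c}\circ\dots\circ g_{j,c}(w),\qquad w\in B.
\]
The limit is uniform in $\omega$, in $w$, and in $c$ near the given parameter. So $\pi$ is continuous, bounded, and holomorphic in $c$.

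\begin{lema}\label{link}
Let $c_*$ be linked to a loop $g$ on $B$, with $z_N(c_*)=p(c_*)$.
\begin{enumerate}
\item The function $z_N-p$ has a simple zero at $c_*$.
\item For each finite set $\G$ of loops on $B$ and each neighbourhood $U$ of $c_*$, there are $N'$ and a continuous map $\omega\mapsto c(\omega)$ from $\G^\N$ to $U\cap\K$ such that $z_{N'}(c(\omega))=\pi(c(\omega),\omega)$.
\end{enumerate}
In particular, there are parameters arbitrarily close to $c_*$ that are linked to any given loop on $B$.
\end{lema}

\begin{proof}
Let $n$ be the length of $g$. The critical point is not periodic and $|D_k(c_*)|$ grows exponentially. So $z_k'(c_*)\to\infty$, by \eqref{deriv} and Theorem \ref{levin}. If the zero were multiple, applying $f_c^{jn}$ would give $z_{N+jn}'(c_*)=p'(c_*)$ for all $j$. This proves (1).

As $j\to\infty$, $g_c^j(\pi(c,\omega))\to p(c)$ uniformly. By Rouch\'e's theorem, for large $j$ the equation $z_N(c)=g_c^j(\pi(c,\omega))$ has exactly one solution $c(\omega)$ in a small disc about $c_*$. By uniqueness it is continuous in $\omega$, and real if $\K=\R$. Take $N'=N+jn$.
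\end{proof}

The following lemma is the source of the measure $\nu$ in Theorem \ref{main}.

\begin{lema}\label{neutral}
Let $c_*\in\K$ be linked to a loop $g$ on $B$ with $\epsilon$-mean $(a,b)\in\R^d\times\R$. Suppose that at $c_*$ there are branches $P$ and $Q$ as in Lemma \ref{bridge}. Then there are parameters in $\K$, arbitrarily close to $c_*$ and linked to $g$, at which there is a loop on $B$ with $2\epsilon$-mean $(a,0)$.
\end{lema}

\begin{proof}
Let $z_N(c_*)=p(c_*)$, let $n$ be the length of $g$, and write $|g'(p(c_*))|=e^{-n\ell}$ with $\ell>0$. Fix an integer $K>2\ell/\epsilon$. Let $R_c$ be the local inverse of $f_c^N$ near $p(c_*)$ with $R_{c_*}(p(c_*))=c_*$. For large $k$,
\[
\Psi_c=R_c\circ g_c^k\circ Q_c
\]
is an inverse branch of $f_c^m$, where $m=kn+O(1)$. It is defined on a fixed disc containing $\overline{B_0}$, for $c$ in a fixed small disc about $c_*$. As $k\to\infty$ it converges uniformly to $R_c(p(c))$. All error terms below refer to this limit and are uniform in the other variables.

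By Lemma \ref{link}, $c-R_c(p(c))$ has a simple zero at $c_*$. By Rouch\'e's theorem, for $y\in B_0$ the equation
\[
c=\Psi_c(y)
\]
has a unique solution $c=c(y)$ near $c_*$. It is holomorphic in $y$, lies in $\K$ when $y$ does, and tends to $c_*$ uniformly. Note that $z_m(c(y))=y$. By the chain rule and Koebe's distortion theorem, for $c=c(y)$ and $w\in B_0$,
\begin{equation}\label{koebe}
|\Psi_c'(w)|=e^{-m\ell+o(m)},\qquad|\Psi_c(w)-c|=e^{-m\ell+o(m)}|w-y|.
\end{equation}

Put $s_j=\exp(-m\ell(1-2^{-j}))$, so that $s_0=1$ and $s_{j+1}^2=e^{-m\ell}s_j$. Put $s=\sqrt{s_Ks_{K+1}}$. For $|y|<s$, $c=c(y)$, and $w$ in a fixed disc slightly larger than $B$, define
\[
w_0=\pm P_c(w),\qquad w_{j+1}=\pm\sqrt{\Psi_c(w_j)-c}\quad(0\le j\le K).
\]
We claim that these are holomorphic functions of $(y,w)$ with values in $B_0$, and that
\begin{equation}\label{sizes}
|w_j|=s_je^{o(m)}\qquad(0\le j\le K+1).
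\end{equation}
This holds for $j=0$, because $P$ omits $0$. If it holds for some $j\le K$, then $|y|=o(|w_j|)$. By \eqref{koebe} the radicand then has modulus $s_{j+1}^2e^{o(m)}$. It does not vanish, so it has a holomorphic square root on the bidisc, and the claim follows.

If $\K=\C$ the signs are arbitrary. If $\K=\R$, then for real $y$ the derivative of $\Psi_{c(y)}$ has a constant sign on $B_0\cap\R$, independent of $y$. Choose each $w_j$ to have this sign for real $(y,w)$. Since $|y|<|w_j|$, the radicand $\Psi_c(w_j)-\Psi_c(y)$ is then positive. So $w_{j+1}$ is real, and the choice can be continued.

By construction $f_c^{m+1}(w_{j+1})=w_j$. Since $f_c$ is even, a fixed iterate takes $w_0$ to $w$. By \eqref{sizes}, the holomorphic map
\[
y\mapsto w_{K+1}\big(y,p(c(y))\big)
\]
sends $\{|y|<s\}$ into $\{|y|<s/2\}$. So it has a unique fixed point $y_0$, and $y_0\in\K$. At the parameter $c=c(y_0)$ we have $z_m(c)=y_0=w_{K+1}(y_0,p(c))$. Hence $c$ is linked to $g$.

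At this parameter $\hat g=Q_c\circ w_K(y_0,\cdot)$ is a loop on $B$ of length $Km+O(1)$. Apart from a bounded number of steps, the orbit of $\hat g(w)$ up to this time consists of $Kk$ segments of length $n$ that start in $g_c(B)$. So the average of $\phi$ along it is within $\epsilon+o(1)$ of $a$. By \eqref{koebe} and \eqref{sizes},
\[
|\hat g'|=e^{o(m)}\prod_{j=0}^{K-1}\frac{|\Psi_c'(w_j)|}{2|w_{j+1}|}=e^{o(m)}\prod_{j=0}^{K-1}\frac{s_{j+1}}{s_j}=s_Ke^{o(m)}.
\]
So the average of $\log|2z|$ is $\ell(1-2^{-K})/K+o(1)$, which lies in $(0,\epsilon/2)$ for large $k$. Thus $\hat g$ has $2\epsilon$-mean $(a,0)$.
\end{proof}

\subsection{A Cantor set of parameters}
Let $\mathcal U$ be the set of the $2(d+1)$ vectors $\pm e_i$ in $\R^{d+1}$. To obtain an exact limit from approximate blocks, we use the steering rule from Blackwell's approachability theorem \cite{Bla}.

\begin{lema}\label{cantor}
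Let $\xi=(\alpha,\chi)$ with $\chi>0$, and let $0<\epsilon\le\tau/\sqrt{d+1}$. Suppose that $c_*$ is linked to a loop on $B$, and that for each $u\in\mathcal U$ there is a $(\xi+\tau u,h,\epsilon)$-block $\G_u$ on $B$. Then
\[
\dim_{c_*}E(\alpha,\chi)\ge\frac{h-\epsilon}{\chi+2\tau}.
\]
\end{lema}

\begin{proof}
We may assume that $h>\epsilon$. Apply Lemma \ref{link} to $\G=\bigcup_u\G_u$ and an arbitrarily small disc $U$ about $c_*$. For a word $\mathbf w$ in $\G$, let $n(\mathbf w)$ be the sum of the lengths of its letters. Let $\omega|j$ be the first $j$ letters of $\omega$, and put
\[
\Sigma_j(\omega)=\sum_{0\le k<n(\omega|j)}\Big(\Phi\big(z_{N'+k}(c(\omega))\big)-\xi\Big).
\]
The increment $\Sigma_{j+1}(\omega)-\Sigma_j(\omega)$ is a fixed continuous function of the pair $(c(\omega),\sigma^j\omega)$. By uniform continuity,
\begin{equation}\label{weakdep}
\sup\big\{|\Sigma_j(\omega)-\Sigma_j(\tilde\omega)|:\ \omega|j=\tilde\omega|j\big\}=o(j).
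\end{equation}
For each word $\mathbf w$ with $j$ letters fix an infinite extension of it, and let $\Sigma(\mathbf w)$ be the value of $\Sigma_j$ there. Choose $u(\mathbf w)\in\mathcal U$ with
\[
\langle\Sigma(\mathbf w),u(\mathbf w)\rangle\le-|\Sigma(\mathbf w)|/\sqrt{d+1}.
\]
Call $\omega$ \emph{admissible} if, for every $j\ge0$, its letter number $j+1$ belongs to $\G_{u(\omega|j)}$.

Let $\omega$ be admissible. The increment $\Sigma_{j+1}(\omega)-\Sigma_j(\omega)$ is a bounded positive multiple of $\tau u(\omega|j)+e$ for some vector $e$ with $|e|<\epsilon$. So its inner product with $\Sigma(\omega|j)$ is at most $0$. By \eqref{weakdep},
\[
|\Sigma_{j+1}(\omega)|^2\le|\Sigma_j(\omega)|^2+o(j),
\]
and therefore $\Sigma_j(\omega)=o(j)$. The critical orbit is bounded, and after time $N'$ it stays away from $0$. In particular $0$ is not periodic, so the orbit never meets $0$ and $\Phi$ is bounded along it. Hence $c(\omega)\in E(\alpha,\chi)$.

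Choosing each letter uniformly from the prescribed block defines a probability measure on the admissible sequences. It gives the cylinder of $\mathbf w$ mass at most $e^{-n(\mathbf w)(h-\epsilon)}$.

Let $\omega\ne\tilde\omega$ be admissible with longest common prefix $\mathbf w$, and put $c=c(\omega)$, $\tilde c=c(\tilde\omega)$. Their next letters are distinct loops of one block, so their images are a definite distance apart. The composition of the letters of $\mathbf w$ is univalent on $B$, with derivative at least $e^{-n(\mathbf w)(\chi+2\tau)}$ in modulus. All values of $\pi$ lie in a compact subset of $B$. By Koebe's theorem, and then by Cauchy's estimate in the parameter,
\begin{align*}
e^{-n(\mathbf w)(\chi+2\tau)}&\le C\,|\pi(c,\omega)-\pi(c,\tilde\omega)|\\
&=C\,|z_{N'}(c)-z_{N'}(\tilde c)+\pi(\tilde c,\tilde\omega)-\pi(c,\tilde\omega)|\le C'|c-\tilde c|.
\end{align*}
So the admissible sequences whose parameters lie in a set of diameter $r$ belong to one cylinder with $e^{-n(\mathbf w)(\chi+2\tau)}\le C'r$. Their mass is at most $(C'r)^{(h-\epsilon)/(\chi+2\tau)}$. The mass distribution principle gives the result.
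\end{proof}

For $c_0\in\B$, let $\V(c_0)\subset\R^{d+1}\times\R$ be the closed convex hull of the vectors
\[
\Big(\int\phi\,d\mu,\ \lambda(\mu),\ h(\mu)\Big)\qquad\text{and}\qquad\Big(\int\phi\,d\mu,\ 0,\ 0\Big),
\]
where $\mu\in\M_1(c_0)$ is ergodic and $\lambda(\mu)>0$.

\begin{prop}\label{lower}
Let $c_0\in\B$, let $\xi=(\alpha,\chi)$ with $\chi>0$, and let $\tau>0$. Suppose that for each $u\in\mathcal U$ there is $h_u\ge h$ with $(\xi+\tau u,h_u)\in\V(c_0)$. Then $\dim_{c_0}E(\alpha,\chi)\ge h/(\chi+2\tau)$.
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$. Each $(\xi+\tau u,h_u)$ is within $\epsilon$ of a convex combination of the vectors coming from finitely many ergodic measures $\mu_1,\dots,\mu_k$. We now change the parameter finitely many times. Each change is so small that everything constructed before it persists.

Lemma \ref{katok} gives a $(\int\Phi\,d\mu_i,h(\mu_i),\epsilon)$-block on a disc $B_i$ for each $i$. If $c_0$ is not good, then $\K=\C$, and we move to a good parameter; the fixed points of the loops remain in the Julia set. By Lemmas \ref{bridge} and \ref{concat} we obtain $(\int\Phi\,d\mu_i,h(\mu_i),2\epsilon)$-blocks on the single disc $B=B_1$, and branches $P$ and $Q$. By Lemma \ref{landing} we move to a parameter linked to a loop on $B$.

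For $i=1,\dots,k$ in turn, use Lemma \ref{link} to move to a parameter linked to a loop of the $i$th block, and then apply Lemma \ref{neutral}. This produces a loop which by itself is a $((\int\phi\,d\mu_i,0),0,4\epsilon)$-block on $B$.

The final parameter $c_*$ is as close to $c_0$ as we wish, and it is linked to a loop on $B$. By Lemma \ref{concat} it has a $(\xi+\tau u,h,9\epsilon)$-block on $B$ for each $u$. Lemma \ref{cantor} shows that $E(\alpha,\chi)$ has dimension at least $(h-9\epsilon)/(\chi+2\tau)$ in every neighbourhood of $c_0$. Let $\epsilon\to0$.
\end{proof}

\subsection*{Proof of part (3) of Theorem \ref{main}}
If $c_0$ is tame or $d=0$, then $(\int\phi\,dm,0,0)\in\V(c_0)$ for every $m\in\M_1(c_0)$. An ergodic measure with zero exponent has zero entropy. So ergodic decomposition gives
\[
\Big(\int\phi\,d(\mu+\nu),\ \lambda(\mu),\ h(\mu)\Big)\in\V(c_0)\qquad\text{whenever }\mu+\nu\in\M_1(c_0).
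\]
The function $H(\alpha,\chi)=\chi\,\delta(\alpha,\chi)$ is the supremum of the affine function $h(\mu)$ under affine constraints. It is therefore concave on $\RR$, and continuous in the interior. Let $\xi=(\alpha,\chi)$ be an interior point and let $h<H(\xi)$. For all small $\tau$ we have $H(\xi+\tau u)>h$ for every $u\in\mathcal U$, so Proposition \ref{lower} applies. Letting $\tau\to0$ and $h\to H(\xi)$ gives $\dim_{c_0}E(\alpha,\chi)\ge\delta(\alpha,\chi)$. \qed

\section{Proof of Theorem \ref{lyap}}
Let $d=0$, so that $\RR=(0,\lambda_{\max}(c_0)]$. The measures $\mu$ in the definition of $\delta(\chi)$ are those of mass at most $1$ with $\lambda(\mu)=\chi$. Normalising them gives
\[
\delta(\chi)=\sup\Big\{\frac{h(m)}{\lambda(m)}:\ m\in\M_1(c_0),\ \lambda(m)\ge\chi\Big\},
\]
which is non-increasing in $\chi$. By Theorem \ref{main}, and by Proposition \ref{upper} with $Z=[\chi,\infty)$,
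\[
\delta(\chi)=\dim_{c_0}E(\chi)\le\dim_{c_0}\{c\in M\cap\K:\underline\chi(c)\ge\chi\}\le\delta(\chi).
\]
This is the first assertion.

Now let $\K=\C$ and $\chi\ge0$. If $c\in\partial M$ and $m\in\M_1(c)$ has $\lambda(m)>\chi$, apply the first assertion at $c$ with some $\chi'\in(\chi,\lambda(m))$. This shows that $\{\underline\chi>\chi\}\cap M$ has dimension at least $h(m)/\lambda(m)$.

Conversely, at a Collet--Eckmann parameter $z_n'(c)\to\infty$, by \eqref{deriv} and Theorem \ref{levin}. So these parameters lie in $\partial M$. By compactness, the dimension of a subset of $\partial M$ is the supremum of its local dimensions at points of $\partial M$. Apply Proposition \ref{upper} with $Z=[\chi+1/j,\infty)$ at every such point, and take the union over $j\in\N$. This gives the opposite inequality. \qed

\begin{rem}
Let $\mathcal P(t)=\sup\{h(m)-t\lambda(m):m\in\M_1(c_0)\}$ be the geometric pressure. The concave function $\chi\delta(\chi)$ satisfies $\sup_\chi(\chi\delta(\chi)-t\chi)=\max(\mathcal P(t),0)$. Hence
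\[
\dim_{c_0}E(\chi)=\frac1\chi\inf_{t\in\R}\big(\max(\mathcal P(t),0)+t\chi\big),\qquad0<\chi<\lambda_{\max}(c_0).
\]
For $c_0\in\partial M\setminus\{-2\}$, Gelfert, Przytycki and Rams \cite{GPR} proved that the Lyapunov spectrum of the Julia set is $\frac1\chi\inf_t(\mathcal P(t)+t\chi)$ for positive $\chi$ in the range of exponents of invariant measures. So passing to the parameter plane replaces the pressure by its positive part.
\end{rem}

\section{Level sets of full dimension and a discontinuity in the spectrum}
For $c\in\B$ put
\[
\dim_{\rm hyp}(c)=\sup\{h(\mu)/\lambda(\mu):\ \mu\in\M_1(c)\text{ ergodic},\ \lambda(\mu)>0\}.
\]
If $\K=\C$ this is the hyperbolic dimension of $f_c$, and it is at most $\dH J_c$, see \cite{PU}. Shishikura \cite{Sh} proved that for every $\epsilon>0$ the parameters with $\dim_{\rm hyp}(c)>2-\epsilon$ are dense in $\partial M$. We need a real counterpart.

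\begin{lema}\label{realdim}
Let $\K=\R$ and $c_0\in\B$. There are $c\in\B$ arbitrarily close to $c_0$, with the same $q$, such that $\dim_{\rm hyp}(c)\ge1$.
\end{lema}

\begin{proof}
Write $F_c=f_c^q$, let $I_c$ be the interval with endpoints $F_c(0)$ and $F_c^2(0)$, and let $p(c)$ continue a fixed point of $F_{c_0}$ in the interior of $I_{c_0}$. By Lemma \ref{landing}, take $c$ close to $c_0$ such that the critical orbit lands on $p(c)$. We check that $F_c$ is exact on $I_c$.

The preimages of $0$ are dense in $I_c$, since there are no wandering intervals or non-repelling cycles \cite{MS}. So every subinterval has an iterate containing $p(c)$. A later iterate contains $[p(c)-\gamma,p(c)]$ or $[p(c),p(c)+\gamma]$, where $\gamma>0$ is small and independent of $c$. At $c_0$ a fixed iterate maps each of these two intervals onto $I_{c_0}$. So for $c$ close to $c_0$ its image contains both $0$ and a point of $F_c^{-1}(0)$. Two steps later it contains both endpoints of $I_c$. Thus $c\in\B$.

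By \cite{Mi,Led}, $f_c$ has an ergodic absolutely continuous invariant probability on $\Lambda_c$, and it satisfies $h=\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
By tameness and Lemma \ref{katok}, $\alpha$ lies in the interior of the convex hull of the averages of $\phi$ over finitely many repelling cycles in $\Lambda_{c_0}$. This remains true for their continuations to nearby parameters. If $\K=\R$, the endpoints of $I$ are not periodic, so the continued cycles lie in $\Lambda_c$ for the parameters of Lemma \ref{realdim}.

Given $\epsilon>0$, Shishikura's theorem or Lemma \ref{realdim} provides $c_1\in\B$, as close to $c_0$ as we wish, and an ergodic $\mu\in\M_1(c_1)$ with $\lambda(\mu)>0$ and
\[
h(\mu)/\lambda(\mu)>\dim_\R\K-\epsilon.
\]
If $\alpha'$ is close to $\alpha$ and $t>0$ is small, then $(\alpha'-t\int\phi\,d\mu)/(1-t)$ lies in the convex hull of the averages over the continued cycles. Hence $(\alpha',t\lambda(\mu),th(\mu))\in\V(c_1)$. Fix a small $\chi>0$. For all small $\tau$, Proposition \ref{lower} applies at $c_1$ with $h=(\chi-\tau)h(\mu)/\lambda(\mu)$. Letting $\tau\to0$ gives $\dim_{c_1}E(\alpha,\chi)\ge h(\mu)/\lambda(\mu)$. Since $\epsilon$ is arbitrary, the theorem follows.
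\end{proof}

The discontinuity found in \cite{IJ} comes from orbits that linger near a neutral fixed point. In parameter space a discontinuity appears at zero exponent, even if $f_{c_0}$ has no neutral behaviour.

\begin{prop}
Let $\K=\C$ and $c_0\in\partial M$. The function
\[
\chi\mapsto\dim_{c_0}\{c\in M:\underline\chi(c)>\chi\}
\]
equals $2$ at $\chi=0$, and tends to $\dim_{\rm hyp}(c_0)$ as $\chi\downarrow0$. In particular it is discontinuous at $0$ whenever $\dH J_{c_0}<2$.
\end{prop}

\begin{proof}
By Theorem \ref{lyap}, for small $\chi>0$ the function lies between $\delta(2\chi)$ and $\delta(\chi)$. By ergodic decomposition these tend to $\dim_{\rm hyp}(c_0)$. The same argument applies at every point $c_1\in\partial M$. So the Collet--Eckmann parameters in an open set have dimension at least $\dim_{\rm hyp}(c_1)$ for every $c_1\in\partial M$ in that set. Shishikura's theorem now gives the value $2$.
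\end{proof}

\section{The tip of the Mandelbrot set}
Let $\K=\C$ and $c_0=-2$. This parameter is tame, and $\Lambda_{c_0}=[-2,2]$. For $|x|<2$ we have
\[
|f_{c_0}'(x)|=2\,\frac{\sqrt{4-f_{c_0}(x)^2}}{\sqrt{4-x^2}}.
\]
So every invariant probability without an atom at the fixed point $2$ has exponent $\log2$, while the Dirac mass $\delta_2$ has exponent $2\log2$. There is a unique measure of maximal entropy $m_0$. It has $h(m_0)=\log2$ and $\int x\,dm_0=0$.

\subsection{The Lyapunov spectrum}
In Theorem \ref{lyap} the supremum is attained at a convex combination of $m_0$ and $\delta_2$. We obtain
\[
\dim_{-2}E(\chi)=\min\Big(1,\ \frac{2\log2-\chi}{\chi}\Big),\qquad0<\chi<2\log2.
\]
By contrast, the only finite Lyapunov exponents of points of the Julia set are $\log2$ and $2\log2$, see \cite{GPR}.

\subsection{The mean of the critical orbit}
Take $\phi(z)=\operatorname{Re}z$. Invariance gives $\int x\,dm=\int x^2\,dm-2\ge(\int x\,dm)^2-2$. So the averages lie in $[-1,2]$, and the two fixed points attain the endpoints.

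\begin{prop}
At an interior point of $\RR$ we have $\dim_{-2}E(\alpha,\chi)\le1$. Equality holds exactly when $(\alpha,\chi)$ lies in the closed triangle with vertices $(-1,0)$, $(2,0)$ and $(0,\log2)$.
\end{prop}

\begin{proof}
Put $t=\chi/\log2$. Write a measure $\mu$ with $\lambda(\mu)=\chi$ as $\mu'+a\delta_2$, where $\mu'$ has no atom at $2$. Then $\mu'$ has mass $t-2a$, so $h(\mu)\le\chi-2a\log2$. Hence $\delta(\alpha,\chi)\le1$.

If $\delta(\alpha,\chi)=1$, then along a maximising sequence $a\to0$. Moreover $\mu'\to tm_0$, by upper semicontinuity of entropy and uniqueness of $m_0$. Therefore $t\le1$ and $\alpha\in(1-t)[-1,2]$, which describes the triangle. Conversely, for such $(\alpha,\chi)$ take $\mu=tm_0$, and take $\nu$ supported on the two fixed points. This gives $\delta(\alpha,\chi)=1$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
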